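\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\sqin}{\sqsubset}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ord}{Ord}

\begin{document}

\title{A short construction of models of metric set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{metric set theory, universal set, Hausdorff distance}
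\subjclass[2020]{03E70, 03C66}

\begin{abstract}
  We give a short proof of Hanson's theorem that the metric set theory $\MSE$ has models containing any prescribed complete metric space of diameter at most $1$ as a set of Quine atoms, together with any prescribed level of the cumulative hierarchy. We verify extensionality and excision directly, using no tree structures, no continuous logic, and no partition calculus. The same argument shows that every metric set structure is a transitive set in some model of $\MSE$.
\end{abstract}

\maketitle

\section*{Introduction}

A set theory with a universal set has to give up some part of na\"\i ve reasoning about sets. Hanson's theory $\MSE$ \cite{Hanson} gives up the precision of comprehension. Its sets form a complete metric space, in which two sets are as far apart as their extensions are in the Hausdorff distance. Formulas take real values, and for $r<s$ the axiom of \emph{excision} provides a set lying between $\{x:\varphi(x)\leq r\}$ and $\{x:\varphi(x)<s\}$.

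The main existence theorem for this theory \cite[Thm.~6.15]{Hanson} says that for each complete metric space $Q$ of diameter at most $1$ and each ordinal $\sigma$, some model of $\MSE$ contains a set of Quine atoms isometric to $Q$ and a $1$-discrete copy of $V_\sigma$.\footnote{Our references to \cite{Hanson}, and our comparisons with it, concern the arXiv version of February 2023.} The only earlier proof we know of is Hanson's. It starts from tree structures adapted from work of Weydert \cite{Weydert} and of Forti and Honsell \cite{FH}, and moves them into a non-standard model generated by Erd\H{o}s--Rado indiscernibles. There it shows that certain `smooth internal gauges' yield approximate models of a theory in continuous logic, and passes to a limit. Two further arguments by successive approximation \cite[Lems.~5.2 and~5.6]{Hanson} turn a model of that theory into a model of $\MSE$.

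In this paper we reprove the theorem (Corollary~\ref{cor:main}) without this machinery. We keep Hanson's central idea: iterate the Hausdorff distance transfinitely, choose a densely ordered family of non-standard stages, and take a supremum of truncations of the corresponding pseudo-metrics. The savings come from four observations. First, this supremum is an \emph{exact} fixed point of the Hausdorff operator for a purely order-theoretic reason (Lemma~\ref{lem:fixed}), so smooth gauges and their error estimates are unnecessary. Second, excision holds in the completion as soon as every definable class has a dense subset which is the extension of a point (Proposition~\ref{prop:completion}). Counting provides such subsets, so we need neither the trees nor the axiomatization in continuous logic. Third, the non-standard stages need not be indiscernible, and so the pigeonhole principle is enough to find them (Lemma~\ref{lem:rationals}). Finally, the iteration can be started so that it preserves a given metric set structure at every stage (Lemma~\ref{lem:iterates}), which handles $Q$ and $V_\sigma$ together. As a result we can embed every metric set structure in a model of $\MSE$ (Theorem~\ref{thm:embedding}). Hanson remarks at the start of \cite[Sec.~6]{Hanson} that certain further structures could be embedded, but does not carry this out.

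Several of our tools are classical. The discrete form of the iteration goes back to Malitz \cite{Malitz}, and its metric form is familiar from the theory of behavioral distances \cite{BBKK}. Our starting pseudo-metric imitates the Fr\'echet--Kuratowski embedding. For universes of sets obtained by metric completion, see \cite{Abramsky}. Lemma~\ref{lem:rationals} is a form of the undefinability of well-order due to Lopez-Escobar \cite{LE} and Morley \cite{Morley} (see also \cite{BK}), and we include the usual short argument. Apart from basic set theory, we assume only the compactness theorem, Skolem functions, and Fact~\ref{fact:complete}. We work in $\mathsf{ZFC}$.\footnote{The ambient theory named in \cite[Sec.~6]{Hanson} is $\mathsf{ZF}$, but the Skolem functions and cardinal arithmetic in \cite[Lem.~6.14]{Hanson} also use choice.}

\section{Specification of $\MSE$}

All metrics and pseudo-metrics take values in $[0,1]$. When computing distances we use the conventions $\sup\varnothing=0$ and $\inf\varnothing=1$.

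\begin{defn}
  Let $\sqin$ be a binary relation on a set $X$. The \emph{extension} of $x\in X$ is $\ext(x)=\{z:z\sqin x\}$. For a $[0,1]$-valued function $f$ defined on $\ext(x)\times\ext(y)$, put
  \[
    \HH f(x,y)=\max\Bigl(\sup_{z\sqin x}\inf_{w\sqin y}f(z,w),\ \sup_{w\sqin y}\inf_{z\sqin x}f(z,w)\Bigr).
  \]
\end{defn}

The operator $\HH$ is monotone. If $\rho$ is a pseudo-metric on $X$, then $\HH\rho(x,y)$ is the Hausdorff distance between $\ext(x)$ and $\ext(y)$, so $\HH\rho$ is a pseudo-metric too. If $\HH\rho(x,y)<\e\leq 1$, then each point of either extension is at distance less than $\e$ from some point of the other. In particular, both extensions are empty or neither is.

\begin{defn}[{\cite[Sec.~1]{Hanson}}]
  A \emph{metric set structure} is a complete metric space $(N,d)$ with a closed relation ${\sqin}\subseteq N^2$ such that $d=\HH d$.

  \emph{Real-valued formulas} are built from $1$ and the expressions $d(x,y)$ using $+$, $\max$, $\min$, multiplication by real constants, and the quantifiers $\sup_x$, $\inf_x$, $\sup_{x\sqin y}$, and $\inf_{x\sqin y}$. They are evaluated in the evident way. A bounded quantifier over an empty extension returns a real constant depending only on the formula; its value will not matter to us.

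  A metric set structure $N$ is a \emph{model of $\MSE$} if it satisfies \emph{excision}: whenever $\varphi(x,\bar y)$ is a real-valued formula, $\bar a$ is a tuple from $N$, and $r<s$, some $b\in N$ has
  \[
    \{x:\varphi(x,\bar a)\leq r\}\subseteq\ext(b)\subseteq\{x:\varphi(x,\bar a)<s\}.
  \]
\end{defn}

A point $x$ is a \emph{Quine atom} if $\ext(x)=\{x\}$. It is \emph{$\e$-discrete} if distinct points of $\ext(x)$ are at distance at least $\e$, and \emph{uniformly discrete} if this holds for some $\e>0$.

\begin{fact}[{\cite[Prop.~7.3.7]{BBI}}]\label{fact:complete}
  The closed subsets of a complete metric space form a complete metric space under the Hausdorff distance.
\end{fact}

With our conventions, the empty set is an isolated point of this space.

\section{Excision in completions}

We begin by isolating what a construction has to supply. Throughout the paper, \emph{definable} means definable with parameters in ordinary two-valued first-order logic. If one sort of a structure is the ordered field $\Rb$ itself, then suprema and infima of bounded definable functions are definable, and the structure computes them correctly.

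\begin{prop}\label{prop:completion}
  Let $\Bf$ be a first-order structure whose sorts include the ordered field $\Rb$ and a set $Y$ with a definable binary relation $\sqin$. Let $d$ be a pseudo-metric on $Y$ such that
  \begin{enumerate}
  \item[(a)] $d=\HH d$,
  \item[(b)] $d$ is a uniform limit of definable functions, and
  \item[(c)] for every definable $C\subseteq Y$, there is a $c\in Y$ such that $\ext(c)$ is a dense subset of $C$.
  \end{enumerate}
  Let $N$ be the metric completion of $(Y,d)$, with canonical map $j:Y\to N$. Then $N$ carries a relation $\sqin$ which makes it a model of $\MSE$ and satisfies
  \begin{equation}\label{eq:ext}
    \ext(j(y))=\overline{j[\ext(y)]}\qquad\text{for all }y\in Y.
  \end{equation}
\end{prop}
\begin{proof}
  By (a), the map $y\mapsto\overline{j[\ext(y)]}$ preserves distances. By Fact~\ref{fact:complete}, it induces an isometric embedding $E$ of $N$ into the space of closed subsets of $N$. Let $x\sqin y$ mean $x\in E(y)$. Then \eqref{eq:ext} holds and $d=\HH d$ on $N$. The relation $\sqin$ is closed because the distance from $x$ to $E(y)$ is continuous in $(x,y)$. Thus $N$ is a metric set structure.

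  Call $f:N^n\to\Rb$ \emph{tame} if it is bounded and uniformly continuous and its pullback to $Y^n$ is a uniform limit of definable functions. We claim that every real-valued formula is tame. The metric is tame by (b), and tameness is preserved by the connectives. As $\inf f=-\sup(-f)$, it remains to treat suprema.

  Let $f(x,\bar y)$ be tame and let $F(\bar y)=\sup_{x\sqin y_0}f(x,\bar y)$, with a constant value when $\ext(y_0)$ is empty. Clearly $F$ is bounded. If $d(y_0,y_0')<\eta\leq 1$, then each point of $\ext(y_0)$ is within $\eta$ of a point of $\ext(y_0')$ and conversely, so $F$ inherits uniform continuity from $f$. For $\bar y$ in $Y$ with $\ext(y_0)\neq\varnothing$, continuity and \eqref{eq:ext} give
  \[
    F(j(\bar y))=\sup\{f(j(z),j(\bar y)):z\in Y,\ z\sqin y_0\},
  \]
  and for all other $\bar y$ in $Y$ we get the constant value. Replacing $f$ on the right by a definable $\e$-approximation gives a definable $\e$-approximation of $F$. The same argument applies to $\sup_x$, using the density of $j[Y]$ in place of \eqref{eq:ext}. This proves the claim.

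  Now fix $\varphi(x,\bar a)$ and $r<s$, and put $\e=(s-r)/4$. Approximating $\bar a$ by a tuple from $j[Y]$ and using the claim, we find a definable $g:Y\to\Rb$ with $|g(y)-\varphi(j(y),\bar a)|<\e$ for all $y\in Y$. Let $C=\{y:g(y)<r+2\e\}$. By (c) and \eqref{eq:ext}, there is a $b\in N$ with $\ext(b)=\overline{j[C]}$. On this set $\varphi(x,\bar a)\leq r+3\e<s$. Conversely, suppose that $\varphi(x,\bar a)\leq r$, and choose $y_n\in Y$ with $j(y_n)\to x$. For large $n$ we have $\varphi(j(y_n),\bar a)<r+\e$ and hence $y_n\in C$. Therefore $x\sqin b$.
\end{proof}

\section{Constructing the models}

\subsection{Fixed points of the Hausdorff operator}

Write $I=\Qb\cap(0,1)$. The following lemma is our source of extensionality.

\begin{lem}\label{lem:fixed}
  Let $\sqin$ be a binary relation on a set $Y$, and let $(\rho^r)_{r\in I}$ be pseudo-metrics on $Y$ with $\rho^r\leq\HH\rho^r\leq\rho^t$ whenever $t<r$. Then the pseudo-metric
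  \[
    d=\sup_{r\in I}\min(r,\rho^r)
  \]
  satisfies $d=\HH d$, and $d\leq\max(r,\rho^r)$ for every $r\in I$.
\end{lem}
\begin{proof}
  The term $\min(t,\rho^t)$ is at most $r$ if $t\leq r$, and at most $\rho^r$ if $t>r$. This gives the last assertion. So at every pair of points, $d>r$ implies $\rho^r>r$, while $\rho^r>r$ implies $d\geq r$. By the definition of $\HH$, it follows that $\HH d>r$ implies $\HH\rho^r\geq r$, and that $\HH\rho^r>r$ implies $\HH d\geq r$.

  Now fix a pair of points and $r\in I$. If $d>r$, then $\HH\rho^r\geq\rho^r>r$, so $\HH d\geq r$. If $\HH d>r$, then for every $t<r$ in $I$ we have $\rho^t\geq\HH\rho^r\geq r$ and hence $d\geq t$; so $d\geq r$. As $r$ was arbitrary, $d=\HH d$.
\end{proof}

\subsection{Iterating over a metric set structure}\label{sec:iterating}

We first build a chain of this kind indexed by ordinals. Fix a metric set structure $(A,d_A,\sqin)$, and put
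\[
  \kappa=2^{|A|+\aleph_0},\qquad\lambda=(2^\kappa)^+,\qquad\mu=\beth_\lambda.
\]
Thus $\mu$ is a strong limit cardinal of cofinality $\lambda$. Let $X$ be the smallest superset of $A$ which has each of its own subsets of size at most $\mu$ as an element. (It is reached in $\mu^+$ steps.) We may assume that none of these subsets is a point of $A$, say by renaming the points of $A$ to be sets of size greater than $\mu$. Extend $\sqin$ to $X$ by keeping the extensions of points of $A$ and putting $\ext(x)=x$ for $x\notin A$.

\begin{lem}\label{lem:iterates}
  There are pseudo-metrics $(\rho_\beta)_{\beta<\lambda}$ on $X$ with the following properties.
  \begin{enumerate}
  \item $\rho_\gamma\leq\HH\rho_\gamma\leq\rho_\beta$ whenever $\gamma<\beta$.
  \item Every $\rho_\beta$ agrees with $d_A$ on $A$.
  \item For every $C\subseteq X$, there is a $c\in X$ with $\ext(c)\subseteq C$ such that for all $\beta$ and all $x\in C$, some $z\sqin c$ has $\rho_\beta(x,z)=0$.
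  \end{enumerate}
\end{lem}
\begin{proof}
  Extend $d_A$ to a function $D:A\times X\to[0,1]$ by setting $D(a,x)=\HH D(a,x)$ for $x\notin A$. This is a definition by $\in$-recursion on $x$, since the right side involves only the values $D(b,z)$ with $b\in A$ and $z\in x$. As $d_A=\HH d_A$, we have $D=\HH D$ on all of $A\times X$. Let
  \[
    \delta(x,y)=\sup_{a\in A}|D(a,x)-D(a,y)|.
  \]
  This is a pseudo-metric on $X$ which agrees with $d_A$ on $A$.

  We check that $\delta\leq\HH\delta$. Suppose that $\HH\delta(x,y)<\e\leq 1$. Then for each $z\sqin x$ there is a $w\sqin y$ with $|D(b,z)-D(b,w)|<\e$ for all $b\in A$ at once, and the same holds with $x$ and $y$ exchanged. Hence each of the two terms defining $\HH D(a,x)$ is within $\e$ of the corresponding term of $\HH D(a,y)$. Since $D=\HH D$, we get $\delta(x,y)\leq\e$.

  Now define pseudo-metrics recursively by
  \[
    \rho_\beta=\max\Bigl(\delta,\ \sup_{\gamma<\beta}\HH\rho_\gamma\Bigr).
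  \]
  For $\gamma<\beta$, the definition gives $\HH\rho_\gamma\leq\rho_\beta$ and $\rho_\gamma\leq\rho_\beta$. By monotonicity, $\HH\rho_\beta$ is at least each such $\HH\rho_\gamma$, and also $\HH\rho_\beta\geq\HH\delta\geq\delta$. So $\rho_\beta\leq\HH\rho_\beta$, and (1) holds. Property (2) follows by induction from $d_A=\HH d_A$.

  For (3), call the classes of the equivalence relation $\rho_\beta(x,y)=0$ the \emph{$\beta$-classes}, and let $n_\beta$ be their number. The $\beta$-class of $x$ is determined by the function $D(-,x)$ together with, for each $\gamma<\beta$, the set of $\gamma$-classes meeting $\ext(x)$. Therefore
  \[
    n_\beta\leq\kappa\cdot 2^{\sum_{\gamma<\beta}n_\gamma}.
  \]
  Since $\mu$ is a strong limit of cofinality $\lambda$, induction gives $n_\beta<\mu$ for all $\beta<\lambda$. For each $\beta<\lambda$, choose a point of $C$ from every $\beta$-class that meets $C$. The chosen points form a set $c$ of size at most $\mu$, so $c\in X$.
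\end{proof}

\subsection{From ordinals to rationals}

We need to find a reversed copy of $I$ among the indices without adding points to $A$ or to $\Rb$. Here \emph{type} means complete first-order type over the empty set.

\begin{lem}\label{lem:rationals}
  Let $\Af$ be a structure in a language of size at most $\kappa$ which has $(\lambda,<)$ as a sort. There is a $\Bf\equiv\Af$ such that
  \begin{enumerate}
  \item every element of $\Bf$ has the same type as some element of $\Af$, and
  \item the sort of $\Bf$ corresponding to $\lambda$ contains elements $(\beta_r)_{r\in I}$ with $\beta_r<\beta_t$ whenever $t<r$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We may assume that $\Af$ has Skolem functions. List $I$ without repetition as $r_0,r_1,\dots$. For $\alpha<\lambda$, call a tuple $(\gamma_i)_{i<n}$ from $\lambda$ \emph{$\alpha$-spaced} if every $\gamma_i\geq\alpha$, and $\gamma_i+\alpha\leq\gamma_k$ whenever $r_i>r_k$. This condition gets stronger as $\alpha$ grows. Any $(\alpha+\alpha)$-spaced $n$-tuple extends to an $\alpha$-spaced $(n+1)$-tuple, by putting
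  \[
    \gamma_n=\max\bigl(\{0\}\cup\{\gamma_i:i<n,\ r_i>r_n\}\bigr)+\alpha.
  \]

  We choose types $p_0\subseteq p_1\subseteq\cdots$ so that, for every $\alpha<\lambda$, the type $p_n$ is realized in $\Af$ by an $\alpha$-spaced $n$-tuple. Let $p_0$ be the theory of $\Af$. Given $p_n$, we can pick for each $\alpha<\lambda$ an $\alpha$-spaced $(n+1)$-tuple extending a realization of $p_n$. There are at most $2^\kappa$ types and $\lambda=(2^\kappa)^+$ is regular, so one type occurs for unboundedly many $\alpha$. Take it as $p_{n+1}$.

  By compactness, $\bigcup_np_n$ is realized in some model by a sequence $(\beta_{r_n})_{n<\omega}$. Let $\Bf$ be the Skolem hull of this sequence. Then $\Bf\equiv\Af$, and (2) holds because each $p_n$ has a $1$-spaced realization. Every element of $\Bf$ has the form $\tau(\beta_{r_0},\dots,\beta_{r_{n-1}})$ for a term $\tau$. It has the same type as $\tau(\bar\gamma)$ for any $\bar\gamma$ realizing $p_n$ in $\Af$, which gives (1).
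\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{thm:embedding}
  For every metric set structure $A$, there are a model $N$ of $\MSE$ and an isometric embedding $j:A\to N$ such that $\ext(j(a))=j[\ext(a)]$ for all $a\in A$. Moreover, for every closed $B\subseteq A$, the set $j[B]$ is the extension of a point of $N$.
\end{thm}
\begin{proof}
  With the notation of Section~\ref{sec:iterating}, let $\Af$ have as sorts $(X,\sqin)$, $(\lambda,<)$, and the ordered field $\Rb$. Give it the function $(\beta,x,y)\mapsto\rho_\beta(x,y)$, a constant for each real, and a constant for each element of $A\cup\Pc(A)\subseteq X$. This language has size $\kappa$. Take $\Bf$ and $(\beta_r)_{r\in I}$ from Lemma~\ref{lem:rationals}, and let $(Y,\sqin)$ be the first sort of $\Bf$.

  By Lemma~\ref{lem:rationals}(1), a formula whose solutions in $\Af$ are all named by constants has no new solutions in $\Bf$. So the real sort of $\Bf$ is $\Rb$, and every element of $A\cup\Pc(A)$ has the same extension in $Y$ as in $X$. In particular, $\Bf$ computes $\HH$ correctly. By elementary equivalence, the conclusions of Lemma~\ref{lem:iterates} hold in $\Bf$, with (3) restricted to definable $C\subseteq Y$.

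  The pseudo-metrics $\rho^r=\rho_{\beta_r}$ on $Y$ therefore satisfy the hypothesis of Lemma~\ref{lem:fixed}. The resulting $d$ satisfies condition (a) of Proposition~\ref{prop:completion}. Since $\rho^r$ is non-increasing in $r$, for each $n\geq 2$ the definable function
  \[
    \max_{0<k<n}\min(k/n,\rho^{k/n})
  \]
  is within $1/n$ of $d$, which gives (b). Condition (c) follows from Lemma~\ref{lem:iterates}(3), since $\rho^r(x,z)=0$ implies $d(x,z)\leq r$. We obtain a model $N$ of $\MSE$ and a map $j:Y\to N$ satisfying \eqref{eq:ext}.

  On $A$ we have $d=\sup_r\min(r,d_A)=d_A$, so $j$ is isometric there. As $A$ is complete, $j$ takes closed subsets of $A$ to closed subsets of $N$. Hence the closure in \eqref{eq:ext} can be dropped when $y$ is a point of $A$ or a closed subset of $A$, and this gives both assertions.
\end{proof}

To state Hanson's theorem in full, we recall two notions from \cite[Secs.~3 and~4]{Hanson}, both interpreted inside a model $N$. For uniformly discrete $v$, the statement $\Inf(v)$ says that $v$ is infinite: its equinumerosity class in $\Pc(v)$ lies outside the least subset of $\Pc(\Pc(v))$ that contains the cardinal $0$ and is closed under successors (where these exist). The \emph{ordinals} of $N$ are the order types of its uniformly discrete sets that are well-ordered by inclusion. They form a linear order $\Ord^N$ under comparison by initial segments.

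\begin{cor}[{\cite[Thm.~6.15]{Hanson}}]\label{cor:main}
  Let $Q$ be a complete metric space of diameter at most $1$, and let $\sigma$ be an ordinal. Some model $N$ of $\MSE$ contains both a set of Quine atoms isometric to $Q$ and a $1$-discrete set $v$ with $(\ext(v),\sqin)\cong(V_\sigma,\in)$. The well-ordered initial part of $\Ord^N$ has length at least $\sigma$, and $N\models\Inf(v)$ if $\sigma$ is infinite. In particular, $\MSE$ has a model.
\end{cor}
\begin{proof}
  Let $A$ be the disjoint union of $Q$ and $V_{\sigma+\omega}$. Keep the metric on $Q$, and put all other pairs of distinct points at distance $1$. Let $\ext(q)=\{q\}$ for $q\in Q$ and $\ext(x)=x$ for $x\in V_{\sigma+\omega}$. The metric is complete and $\sqin$ is closed. The identity $d=\HH d$ is clear on $Q$. For any other pair of distinct points, one of the two extensions has a point at distance $1$ from the other extension, so $\HH d=1=d$. Thus $A$ is a metric set structure.

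  Apply Theorem~\ref{thm:embedding} and identify $A$ with its image. The points of $Q$ remain Quine atoms, and the closed set $Q$ is the extension of a point of $N$. For $v$ take the point $V_\sigma\in A$.

  Since points of $N$ are determined by their extensions, the subsets in $N$ of any $x\in V_{\sigma+\omega}$ are exactly its true subsets. So $N$ computes pairs, products, and power sets of elements of $V_{\sigma+\omega}$ correctly. All quantifiers in $\Inf(v)$ range over sets obtained from $v$ by products and power sets, so $\Inf(v)$ holds in $N$ when $V_\sigma$ is infinite. Likewise, the von Neumann ordinal $\sigma$ is a $1$-discrete set of $N$ that is well-ordered by inclusion. Its proper initial segments in $N$ are exactly the ordinals below $\sigma$, and these are pairwise non-isomorphic. Their order types form an initial segment of $\Ord^N$ of length $\sigma$.
\end{proof}

\end{document}
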